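\documentclass{amsart}

\usepackage{amssymb, tikz}
\usepackage[colorlinks=true,linkcolor=red!50!black,citecolor=green!50!black]{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title[The Classification of $n$-Arc Connected Graphs]{A Short Proof of the Classification of $n$-Arc Connected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph, finite or infinite, is \emph{$n$-arc connected} ($n$-ac) if any $n$ points of its one-complex lie on an arc. Gartside, Mamatelashvili and Pitz determined the $n$-ac graphs for every $n$.

We give a short, self-contained proof of their whole classification. The two hard cases, $n=5$ and $n=6$, both come from one extremal lemma, which takes the place of the alternating walks and most of the case analysis. Menger's theorem is needed only for two paths.
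\end{abstract}

\maketitle

\section{Introduction}

When does a graph have a path or a cycle through a few prescribed places? For prescribed vertices, connectivity is enough: Dirac \cite{dirac} found a cycle through any $n$ vertices of an $n$-connected graph, and Watkins and Mesner \cite{WM} described what can go wrong with one vertex more. For prescribed edges, parity enters as well. See Aldred, Holton and Thomassen \cite{AHT} for cycles in cubic graphs, and Knappe and Pitz \cite{KP} for closed trails.

If the graph is viewed as a topological space, then any of its points may be prescribed. Call it \emph{$n$-arc connected}, or \emph{$n$-ac}, if every set of at most $n$ points lies on an arc, and \emph{$\omega$-ac} if this holds for all $n$. Espinoza, Gartside and Mamatelashvili \cite{EGM} showed that, up to homeomorphism, just six finite graphs are $7$-ac, and that these are $\omega$-ac. Gartside, Mamatelashvili and Pitz \cite{GMP} then characterized the $n$-ac graphs for all $n$, with no restriction on size or degrees. Their classification was carried over to Freudenthal compactifications in \cite{GP}.

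This paper reproves the classification in full. It consists of Theorem~\ref{thm3} for $n=3$, Theorems~\ref{thm4} and~\ref{thm4chain} for $n=4$, Theorems~\ref{thm5chain} and~\ref{thm5} for $n=5$, Theorem~\ref{thm6} for $n=6$, and Theorem~\ref{thm7} for $n\geq 7$. For instance, nine graphs are $7$-ac, and the remaining $6$-ac graphs are the subdivisions of those $3$-regular, $3$-connected graphs in which deleting six edges never leaves four or more components.

Most of the work in \cite{GMP} (we compare with the arXiv version) goes into showing that the conditions for $n=5$ and $n=6$ suffice. There the given points are put on a small subgraph, the possible positions of further paths are enumerated, and the difficult positions are treated one by one with a refinement of the alternating walk form of Menger's theorem. Here we allow the branch vertices of the small subgraph to grow into $2$-connected pieces, and make the paths between the pieces as short as possible. Then one degree count covers all positions of a further path (Lemma~\ref{key}). The three separation conditions for $n=5$ correspond to whether none, one or both of two vertices have grown, and the condition on six edges for $n=6$ is the same lemma applied to $K_4$. Two short arguments, Lemmas~\ref{trees} and~\ref{cubic}, supply the subgraph to start from.

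Several ingredients are borrowed. Growing a subgraph ear by ear, the happy-face and baguette curves, and the outline for $n\leq 4$ come from \cite{GMP}. The necessity proofs count the ends of an arc, as in \cite{EGM,GMP}. Pieces which are either one vertex or $2$-connected with three vertices of attachment appear in the Watkins--Mesner theorem on three vertices that lie on no cycle \cite{WM}; see also its shorter proof in \cite[\S5]{wheel}. No result of these papers is assumed.

\section{Preliminaries}

Throughout, $G$ is a simple graph, possibly infinite, with at least one edge. We assume that $G$ is connected, which is the same as being $2$-ac. We identify $G$ with its one-complex, in the quotient topology or that of the path metric. In both, an arc is a finite path once its two ends have been made vertices.\footnote{This is what we need of the topology. It is not enough that each edge be an arc: a triod with one infinite leg turns into a lollipop if that leg is made to converge to the tip of another.}

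\subsection{Notation and Conventions}

Inner points of edges have degree $2$, and are treated as vertices when convenient. A \emph{leaf} has degree $1$, and a \emph{branch vertex} has degree at least $3$. A \emph{thread} of a graph is a path between two branch vertices which contains no other branch vertex. We write $[p,q]$ and $(p,q)$ for closed and open segments of a path.

When a set $Z$ is said to \emph{cut} $G$ into components, these are the components of the space $G\setminus Z$. Thus an open edge with both ends in $Z$ counts as one.

The letter $X$ always denotes a finite set of points of degree $2$ in $G$, called \emph{marks}. A subset of $G$ is \emph{marked} if it contains a mark.

\subsection{Background from graph theory}

For the textbook facts in this subsection see \cite[Chapter~3 and \S8.4]{Diestel}. A $2$-connected graph has at least three vertices; such graphs are called cyclically connected in \cite{GMP}. Every block of $G$ is an edge or is $2$-connected, and the blocks and cut vertices form a tree. We call $G$ a \emph{chain of blocks} if every cut vertex lies in just two blocks and every block contains at most two cut vertices.

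\subsubsection{Ears}
An \emph{ear} of a finite subgraph $H$ is a path in $G$ which meets $H$ precisely in its two distinct ends, its \emph{feet}. A foot has larger degree in $G$ than in $H$. In particular, if $H$ has minimum degree at least $2$, then no mark is a foot. We find ears in two ways.
\begin{itemize}
\item[(E1)] If $G$ is $2$-connected and $H$ has at least two vertices, then every point outside $H$ lies on an ear of $H$. Also, any two points of $G$ lie on a circle.
\item[(E2)] If $Z\subseteq H$ is finite and two components of $H\setminus Z$ lie in one component of $G\setminus Z$, then some ear has its feet in different components of $H\setminus Z$.
\end{itemize}
Here (E1) is Menger's theorem for two paths. For (E2), follow a path in $G\setminus Z$ from one of the two components to the other.

\subsubsection{Frames}
A circle together with an ear is a $\theta$-curve. A $\theta$-curve together with an ear will be called a \emph{frame}. The feet can be both branch vertices, one branch vertex and one other point, two inner points of one thread, or inner points of two threads. So there are four types of frame.

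\begin{center}
\begin{tikzpicture}[scale=.8, v/.style={circle,fill,inner sep=1.3pt}]
\node[v] (a) at (0,0) {}; \node[v] (b) at (0,2) {};
\draw (a) to[bend left=25] (b); \draw (a) to[bend right=25] (b);
\draw (a) to[bend left=80] (b); \draw (a) to[bend right=80] (b);
\node at (0,-.6) {$\Theta_4$};

\node[v,label=above:$t$] (t) at (3.3,2) {};
\node[v] (c) at (2.3,0) {}; \node[v] (d) at (4.3,0) {};
\draw (t) to[bend left=18] (c); \draw (t) to[bend right=30] (c);
\draw (t) to[bend left=30] (d); \draw (t) to[bend right=18] (d);
\draw[very thick] (c) -- (d);
\node at (3.3,-.6) {happy face};

\node[v] (e) at (6.3,0) {}; \node[v] (f) at (6.3,2) {};
\node[v] (g) at (8.1,0) {}; \node[v] (h) at (8.1,2) {};
\draw (e) to[bend left=40] (f); \draw (e) to[bend right=40] (f);
\draw (g) to[bend left=40] (h); \draw (g) to[bend right=40] (h);
\draw[very thick] (e) -- (g); \draw[very thick] (f) -- (h);
\node at (7.2,-.6) {baguette};

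\node[v] (i) at (10,0) {}; \node[v] (j) at (12,0) {};
\node[v] (k) at (11,2) {}; \node[v] (l) at (11,.7) {};
\draw (i) -- (j) -- (k) -- (i) -- (l) -- (j); \draw (l) -- (k);
\node at (11,-.6) {$K_4$};
\end{tikzpicture}
\end{center}

A happy face or baguette consists of two circles and one or two further threads, drawn bold, which we call \emph{bars}. Deleting the interior of a bar leaves a figure-of-eight or a dumbbell. Deleting the interior of any other thread of any frame leaves a $\theta$-curve.

\subsection{Background on \texorpdfstring{$n$}{n}-arc connectedness}

Call a finite connected graph with an edge \emph{elementary} if $\sum_v|\deg v-2|\leq 2$. Up to homeomorphism, these are the arc, circle, lollipop, $\theta$-curve, dumbbell and figure-of-eight. By \emph{the nine graphs} we mean these six, the ray, the double ray, and the lollipop whose stick is a ray.

\begin{lemma}\label{basic}
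\begin{enumerate}
\item[(a)] If any $n$ inner points of edges lie on an arc, then $G$ is $n$-ac.
\item[(b)] If $X$ lies on an elementary subgraph $H$, then $X$ lies on an arc which has every leaf of $H$ as an end.
\item[(c)] If $X$ lies on a frame with an unmarked thread, then $X$ lies on an arc. If that thread is not a bar, then $X$ lies on a $\theta$-curve.
\item[(d)] The nine graphs are $\omega$-ac.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Replace each given vertex $v$ by an inner point of an edge at $v$, and take an arc through the new points. If it misses $v$, then its point nearest to $v$ on that edge is an end, so it can be prolonged to $v$.

(b) Start an Euler trail of $H$ at a vertex of degree other than $2$, or at an unmarked point if $H$ is a circle. Between its start and its finish the trail visits no point twice. Shorten it slightly at each end which is not a leaf.

Now (c) follows by deleting the thread. So does (d), since in each of the nine graphs any finite set lies on an elementary subgraph.
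\end{proof}

An arc containing $X$ can be prolonged so that no mark is an end. We then say that it \emph{covers} $X$. A \emph{leg} at a vertex $v$ is an open segment $(v,x)$, with $x$ a mark, which contains no branch vertex. A covering arc enters each leg from its mark, so it either contains the leg or has an end in it.

\begin{lemma}\label{ends}
Let $\alpha$ be an arc covering $X$.
\begin{enumerate}
\item[(a)] Of $d$ disjoint legs at a vertex, at least $d-2$ contain an end of $\alpha$.
\item[(b)] Suppose a mark is chosen inside each edge of an edge cut. Then the ends of $\alpha$ lie on the same side of these marks if and only if the cut has even size.
\item[(c)] For finite $Z$, the arc $\alpha$ meets at most $|Z|+1$ components of $G\setminus Z$.
\item[(d)] Let $v$ be a cut vertex in a block $L$, and $D$ a component of $G\setminus\{v\}$ missing $L$. If there are marks both in $D$ and outside $D\cup\{v\}$, then $\alpha$ has an end in $D$. Moreover, of $d$ disjoint legs at $v$ in $L$, at least $d-1$ contain an end.
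\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the arc contains at most two of the legs. For (b), it changes sides exactly once at each chosen mark. For (c), $\alpha\setminus Z$ has at most $|Z|+1$ components. In (d), the arc enters $D$ through $v$. It cannot leave again, and it contains at most one of the legs.
\end{proof}

\subsection{An extremal lemma}

Let $K$ be the happy face or $K_4$, regarded as a multigraph on its branch vertices. In both cases $\sum_v(\deg v-2)=4$, and $K$ stays connected when any two edges are deleted.

A \emph{model} of $K$ is a finite subgraph $H$ of $G$ made up as follows. For the vertices of $K$ it has disjoint subgraphs, the \emph{nodes}. For the edges of $K$ it has paths between the corresponding nodes, the \emph{strands}, whose interiors avoid the nodes and each other. We require that
\begin{itemize}
\item $X$ consists of exactly one inner point of each strand, and
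\item each node is either a single vertex (a \emph{small} node), or a $2$-connected graph in which exactly three strands end, at three distinct vertices (a \emph{large} node).
\end{itemize}
So the node for the vertex $t$ of the happy face is always small. A frame of type $K$ which contains $X$ and has one mark on each thread is a model with all nodes small. A model is \emph{tight} if the total number of edges in its strands is least possible.

\begin{lemma}\label{key}
Suppose that $X$ lies on no arc, and let $H$ be a tight model. If neither foot of an ear of $H$ is a small node, then its feet lie in one node or on one strand.
\end{lemma}

\begin{proof}
Suppose the ear $\delta$, with feet $p$ and $q$, is a counterexample. Write $x_e$ for the mark on the strand $e$. The \emph{star} of a node consists of the node and the parts of the strands from it up to and including their marks.

Assume first that $p$ and $q$ lie in the star of one node $N$ with three strands. Add to $N$ the ear $\delta$ and the parts of the strands, if any, which lead from $N$ to $p$ and $q$. As $p$ and $q$ are not on one strand, we have added a circle through $N$ if $N$ is small, and an ear of $N$ if $N$ is large. The new node is therefore $2$-connected, and what is left of the three strands ends at distinct vertices of it. As $p$ and $q$ are not both in $N$, some strand has become shorter. This contradicts tightness. So $p$ and $q$ lie in different stars, or both in the star of $t$.

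Say that $p$ \emph{frees} the strand $e$ if the star containing $p$ includes a path from $p$ to $x_e$ and, disjoint from it, a tree whose leaves are the other marks of that star. If $p$ lies on $e$, then $p$ frees $e$, because a large node stays connected when the end of $e$ is deleted. If $p$ lies on no strand, then it lies in a large node, in which the strands end at $u_1,u_2,u_3$, say. By Menger's theorem the node contains two disjoint paths from $\{p,u_1\}$ to $\{u_2,u_3\}$, so $p$ frees a strand other than that at $u_1$. Since the numbering was arbitrary, $p$ frees at least two strands. The same applies to $q$. Hence $p$ and $q$ free \emph{different} strands $e$ and $f$.

Now thin out each star to a tree whose leaves are its marks, with two exceptions. In the star of $p$, leave $x_e$ out of the tree and keep a disjoint path from $p$ to $x_e$. In the star of $q$, do the same with $x_f$. (If both feet are in the star of $t$, this just means deleting $(t,p)$ and $(t,q)$.) Add $\delta$, and call the result $H'$.

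The trees are glued at the marks other than $x_e$ and $x_f$ in the pattern of $K-e-f$, so their union is connected. The path from $x_e$ through $\delta$ to $x_f$ is attached to this union at its two ends. Thus $H'$ is connected, contains $X$ and has no leaves, and its branch vertices are those of the trees. A tree with $\ell$ leaves contributes $\ell-2$ to $\sum_v(\deg_{H'} v-2)$, and two leaves were left out, so this sum is $4-2=2$. Hence $H'$ is elementary and $X$ lies on an arc, a contradiction.
\end{proof}

\section{Characterizing \texorpdfstring{$n$}{n}-ac Graphs}

All theorems in this section are due to Gartside, Mamatelashvili and Pitz \cite{GMP}, the finite case of Theorem~\ref{thm7} going back to \cite{EGM}. By Lemma~\ref{basic}(a), it is always enough to find arcs through marks.

\subsection{Characterizing \texorpdfstring{$3$}{3}-ac graphs}

\begin{theorem}\label{thm3}
A graph is $3$-ac if and only if it is a chain of blocks.
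\end{theorem}

\begin{proof}
In a $3$-ac graph no cut vertex lies in three blocks, by Lemma~\ref{ends}(c). No block contains three cut vertices, since a mark behind each would force three ends by Lemma~\ref{ends}(d).

For the converse, note two consequences of (E1) for a $2$-connected block.
\begin{itemize}
\item[(i)] Any point lies on a path between any two given distinct vertices.
\item[(ii)] Any two points lie on an arc starting at any given point: walk to a circle through the two points, and then around it.
\end{itemize}
Both also hold in a single edge, provided that in (ii) we start at a vertex. In particular, three points of one block lie on an arc. For three other points of a chain, take the shortest run of consecutive blocks containing them. Its first and last blocks each contain one of the points which lies in no other block of the run. Use (ii) in these two blocks, starting at the cut vertices towards the rest of the run, and use (i) in between.
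\end{proof}

\subsection{Characterizing \texorpdfstring{$4$}{4}-ac graphs}

\begin{theorem}\label{thm4}
A $2$-connected graph is $4$-ac if and only if no two vertices cut it into four or more components. In that case, if $|X|\leq 4$ and $w\in X$, then $X$ lies on an arc starting at $w$.
\end{theorem}

The condition serves to dispose of the frame $\Theta_4$.

\begin{lemma}\label{theta4}
Suppose no two vertices cut $G$ into four or more components. If $|X|\leq 5$ and $X$ lies on a $\Theta_4$ with all threads marked, then $X$ lies on a happy face.
\end{lemma}

\begin{proof}
By (E2), some ear joins inner points $p$ and $q$ of different threads. One of these threads, say that of $p$, has only one mark. So it contains an unmarked segment $(a,p)$ with $a$ a branch vertex. Replacing $(a,p)$ by the ear gives a happy face with bar $[a,q]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Necessity is Lemma~\ref{ends}(c). For sufficiency, start from a circle through two marks and add ears through the others. This puts $X$ on a circle, a $\theta$-curve or a frame. We may assume that $X$ lies on no circle.

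If $X$ lies on a $\theta$-curve $T$, then all threads of $T$ are marked, so each has at most two marks. Otherwise, in any frame containing $X$ all threads other than bars are marked. This excludes $K_4$, so by Lemma~\ref{theta4} the set $X$ lies on a happy face or baguette, with two marks on each of its two circles. Delete a bar to obtain a figure-of-eight or dumbbell $T$.

In either case some circle of $T$ contains an unmarked segment $(w,u)$ from $w$ to the next branch vertex $u$. Then $T\setminus(w,u)$ is a lollipop with leaf $w$, and Lemma~\ref{basic}(b) applies.
\end{proof}

\begin{theorem}\label{thm4chain}
A graph is $4$-ac if and only if it is a chain of blocks in which
\begin{enumerate}
\item every block is $4$-ac,
\item every block with two cut vertices is an edge, and
\item every cut vertex has degree at most $2$ in each of its blocks.
\end{enumerate}
\end{theorem}

\begin{proof}
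A $4$-ac graph is a chain of blocks by Theorem~\ref{thm3}. It satisfies (1) because an arc meets a block in a connected set. Let $v$ be a cut vertex in a block $L$, and place a mark behind $v$. If (3) fails here, mark three edges of $L$ at $v$. If (2) fails, mark two edges of $L$ at $v$ and a point behind the other cut vertex of $L$. Either way, Lemma~\ref{ends}(d) gives three ends.

Conversely, let $G$ satisfy the conditions and have a cut vertex. Then $G$ consists of a path $P$, possibly trivial or infinite, with a $2$-connected block attached at some of its ends. Each such block is attached by a vertex of degree $2$ in it. Take four marks inside edges. If they lie in one block, use (1). If not, Theorem~\ref{thm4} gives in each $2$-connected block an arc from the attaching vertex through all marks of that block. Join these arcs to a sufficiently long part of $P$.
\end{proof}

\subsection{Characterizing \texorpdfstring{$5$}{5}-ac graphs}

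\begin{theorem}\label{thm5chain}
A graph which is not $2$-connected is $5$-ac if and only if it is homeomorphic to one of the nine graphs (necessarily not the circle or $\theta$-curve).
\end{theorem}

\begin{proof}
By Lemma~\ref{basic}(d) and Theorem~\ref{thm4chain}, we only have to show that every $2$-connected block $L$ of such a $5$-ac graph is a circle. It has a unique cut vertex $v$, of degree $2$ in $L$. Mark a point behind $v$ and both edges of $L$ at $v$. By Lemma~\ref{ends}(d), a covering arc has one end behind $v$ and one in the two legs at $v$.

If $L$ is not a circle, walk from $v$ in $L$ to the first branch vertex $w$ of $L$, and mark two further edges at $w$, close to $w$. We now have three legs at $w$, disjoint from those at $v$, and they contain a third end.
\end{proof}

\begin{theorem}\label{thm5}
A $2$-connected graph $G$ is $5$-ac if and only if
\begin{enumerate}
\item all degrees are at most $4$,
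\item no set of at most three vertices cuts $G$ into five or more components,
\item $G$ is not a union of connected subgraphs $L_0,L_1,L_2$, each with an edge and any two meeting in a single vertex, where the vertex $v$ of $L_0\cap L_1$ has degree $2$ in both $L_0$ and $L_1$, and
\item $G$ is not a union of connected subgraphs $L_0,L_1,L_2$, any two meeting in precisely the same two vertices $v$ and $a$, where $v$ has degree $2$ in $L_2$.
\end{enumerate}
\end{theorem}

The two directions are Propositions~\ref{nec5} and~\ref{suff5}.

\begin{prop}\label{nec5}
A $2$-connected $5$-ac graph satisfies (1)--(4).
\end{prop}

\begin{proof}
Conditions (1) and (2) follow from Lemma~\ref{ends}(a) and (c). If (3) or (4) fails, then $v$ has degree $4$. Mark its four edges. Wherever we put a fifth mark $y$, a covering arc $\alpha$ has both ends in these four legs.

If (3) fails, the three meeting vertices are distinct, as $G$ has no cut vertex. Put $y$ inside an edge of $L_2$. Since $\alpha$ has no end in $L_2$, the set $\alpha\cap L_2$ is a path through $y$ from $L_0$ to $L_1$. In the graph $L_0\cup L_1\cup\alpha$, the edges carrying $y$ and the two marks in $L_0$ form a cut of size three, with all four legs on one side. This contradicts Lemma~\ref{ends}(b).

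If (4) fails, put $y$ on an edge of $L_2$ at $a$, so close to $a$ that $[a,y]$ misses the four legs. Then $[a,y]\subseteq\alpha$. For $i=0,1$, follow $\alpha$ away from $v$ starting at the mark in $L_i$. It stays in $L_i$, and cannot end, until it reaches $a$. So $\alpha$ arrives at $a$ from three directions, which is absurd.
\end{proof}

For the converse we first treat five marks which do not lead directly to a frame.

\begin{lemma}\label{trees}
Let $G$ be $2$-connected with all degrees at most $4$, and suppose no two vertices cut $G$ into four or more components. If $|X|=5$ and no circle contains three marks, then $X$ lies on an arc.
\end{lemma}

\begin{proof}
A \emph{tree pair} for a set $Y$ of at least two marks consists of trees $S$ and $S'$ in $G$, both with leaf set $Y$, such that $S\cap S'=Y$. Any path in one of the trees extends to a path between two leaves, which the other tree completes to a circle. As no circle contains three marks, it follows that
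\begin{itemize}
\item[($*$)] a mark $x\notin Y$ lies outside $S\cup S'$, and every ear of $S\cup S'$ through $x$ has one foot in each tree.
\end{itemize}
Adding the two halves of such an ear gives a tree pair for $Y\cup\{x\}$. So, starting from a circle through two marks, we obtain a tree pair $S,S'$ for $X$.

Say that a tree \emph{splits off} a pair of marks if one of its edges separates them from the other three. Each of $S$ and $S'$ either has three branch vertices of degree $3$ and splits off two pairs, or has branch vertices of degrees $3$ and $4$ and splits off one pair. Suppose $S$ splits off some pair and $S'$ a different one. Number the marks so that the first is $\{x_1,x_2\}$ and the second is $\{x_2,x_3\}$ or $\{x_4,x_5\}$. Then the tree paths
\[x_1Sx_2,\quad x_2S'x_3,\quad x_3Sx_4,\quad x_4S'x_5\]
together form an arc.

Otherwise both trees split off only $\{x_1,x_2\}$, say. Then $x_3,x_4,x_5$ lie on three threads of $S\cup S'$ between the vertices $a\in S$ and $b\in S'$ of degree $4$. These vertices cut $S\cup S'$ into four components, so by (E2) some ear $\delta$ joins two of the components. By symmetry, one foot $p$ lies in $(a,x_3)$. Let $q$ be the other foot. Deleting the thread of $x_3$ leaves a tree pair for $X\setminus\{x_3\}$, of which $\delta\cup[p,b]$ is an ear through $x_3$. So $q\in S$ by ($*$), and in $S$ we may replace $(a,p)$ by $\delta$. The new tree splits off $\{x_3,x_i\}$ if $q\in(a,x_i)$ with $i\in\{4,5\}$, and it splits off $\{x_4,x_5\}$ otherwise. We are back in the previous case.
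\end{proof}

\begin{prop}\label{suff5}
A $2$-connected graph $G$ satisfying (1)--(4) is $5$-ac.
\end{prop}

\begin{proof}
For distinct vertices $v$ and $a$, every component of $G\setminus\{v,a\}$ has both in its closure. Hence
\begin{itemize}
\item[($4'$)] if $v$ has degree $4$, then $v$ and $a$ cut $G$ into at most two components.
\end{itemize}
Indeed, three or four components could be grouped into three sets receiving one, one and two edges at $v$, contrary to (4). By (1) and ($4'$), no two vertices cut $G$ into four or more components.

Suppose that five marks lie on no arc. By Lemma~\ref{trees}, three of them lie on a circle. Adding ears through the other two puts $X$ on a frame, since a circle or $\theta$-curve would give an arc. All its threads are marked, so it is a $\Theta_4$ or a happy face. By Lemma~\ref{theta4} we may take it to be a happy face, and then each thread has exactly one mark. So there is a tight model $H$ of the happy face, with nodes $t$, $A$ and $B$. By (1), the vertex $t$ is not a foot.

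\emph{Both $A$ and $B$ are small.} Then the three nodes cut $H$ into five open strands. By Lemma~\ref{key} no ear joins two of these, so (E2) contradicts (2).

\emph{Just one of them, say $A$, is small.} Then the vertices $t$ and $A$ cut $H$ into three components. By Lemma~\ref{key} no ear joins two of these, so (E2) contradicts ($4'$).

\emph{Both are large.} Let $H_0$ consist of $A$ and its two strands to $t$, let $H_1$ consist of $B$ and its two strands to $t$, and let $H_2$ be the remaining strand. By Lemma~\ref{key}, the feet of any ear lie in one $H_i$. Let $D$ be a component of $G\setminus H$. Any two boundary points of $D$ are the feet of an ear, and a boundary point outside $H_2$ belongs to only one $H_i$. So the whole boundary of $D$ lies in one $H_i$. Adding each $D$ to such an $H_i$ produces subgraphs $L_0,L_1,L_2$ which contradict (3).
\end{proof}

\subsection{Characterizing \texorpdfstring{$6$}{6}-ac graphs}

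\begin{theorem}\label{thm6}
A graph is $6$-ac if and only if it is homeomorphic to one of the nine graphs, or is a subdivision of a $3$-regular, $3$-connected graph in which deleting any six edges leaves at most three components.
\end{theorem}

Again we take the two directions in turn, as Propositions~\ref{nec6} and~\ref{suff6}. Recall that a simple $3$-regular graph is $3$-connected if and only if it is $3$-edge-connected.

\begin{prop}\label{nec6}
A $6$-ac graph $G$ other than the nine graphs is a subdivision as described in Theorem~\ref{thm6}.
\end{prop}

\begin{proof}
By Theorem~\ref{thm5chain}, $G$ is $2$-connected. It is not a circle, so every edge lies on a thread. Suppose a thread joins $v$ to $w$, where $\deg v\geq 4$. Mark the thread, three further edges close to $v$, and two further edges close to $w$. Then Lemma~\ref{ends}(a) gives three ends. So $G$ is a subdivision of a bridgeless $3$-regular multigraph $G_0$.

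Suppose two edges of $G_0$ form a cut, one of them being $vw$. Mark both, and put four more marks close to $v$ and $w$ in the directions other than $vw$. A covering arc has one end in the legs at $v$ and one in the legs at $w$, contrary to Lemma~\ref{ends}(b). So $G_0$ is $3$-edge-connected. As it is not the $\theta$-curve, it is simple, and hence $3$-connected.

Finally, suppose deleting six edges of $G_0$ leaves at least four components. At least three of the six edges leave each component, so there are exactly four components, each left by exactly three. Mark the six edges. By Lemma~\ref{ends}(b), a covering arc has an end in each of the four components of $G\setminus X$.
\end{proof}

The next lemma provides the model needed for the converse. Its first part also appears in \cite{GMP}, with a different proof.

\begin{lemma}\label{cubic}
Let $G$ be $3$-regular and $3$-connected. If $|X|\leq5$, then $X$ lies on a circle or a $\theta$-curve. If $|X|=6$, then $X$ lies on an arc or on a frame of type $K_4$.
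\end{lemma}

\begin{proof}
Let $X$ be a smallest set for which the lemma fails. By Lemma~\ref{basic}, it lies on no circle, $\theta$-curve or $K_4$. All marks but one lie on a circle or $\theta$-curve, so by (E1) the set $X$ lies on a frame. As $G$ is $3$-regular, this frame is a baguette. By Lemma~\ref{basic}(c),
\begin{itemize}
\item[($\dagger$)] in any baguette containing $X$, the four threads other than bars are marked, and if $|X|=6$ then so are the bars.
\end{itemize}
Choose a baguette $H\supseteq X$ with as few edges in its bars as possible. Let its circles be $C$ and $C'$, and its bars $[a,a']$ and $[b,b']$, where $a,b\in C$. By ($\dagger$), one circle, say $C$, has just one mark on each of its two threads.

The two edges by which $H$ leaves $C$ do not disconnect $G$, so there are ears with one foot on $C$ and one off $C$. Let $\delta$ be any such ear, with feet $p\in C$ and $q\notin C$. Neither foot is a branch vertex of $H$. After exchanging the names of the bars if necessary, the segment $(a,p)$ of the thread through $p$ is unmarked. So $X$ lies on
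\[H^*=(H\cup\delta)\setminus(a,p).\]
If $q\in C'$, then $H^*$ is a $K_4$. Thus no ear joins $C$ to $C'$. If $q\in(a,a')$, then $H^*$ is a baguette with bars $[q,a']$ and $[b,b']$, against the choice of $H$. Hence $q\in(b,b')$, and $H^*$ is a baguette in which the thread $[q,b']$ is a bar and the thread $[b,q]$ is not. By ($\dagger$), there is a mark $y\in(b,q)$. If $|X|=6$, then $(q,b')$ is marked as well, and $H$ carries seven marks, which is impossible.

So $|X|=5$, the mark $y$ is the only one on the bars of $H$, and $C'$ too has one mark on each thread. The previous paragraph therefore applies to $C'$, and the marked bar it finds must again be $[b,b']$. It gives an ear $\delta'$ with feet $p'\in C'$ and $q'\in(b,y)$ such that $(a',p')$ is unmarked. The ears $\delta$ and $\delta'$ are disjoint, since no ear joins $C$ to $C'$. But now
\[\bigl(C\setminus(a,p)\bigr)\cup\delta\cup[q,q']\cup\delta'\cup\bigl(C'\setminus(a',p')\bigr)\cup[a',a]\]
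is a circle containing $X$, a contradiction.
\end{proof}

\begin{prop}\label{suff6}
If $G$ is $3$-regular and $3$-connected, and deleting any six edges leaves at most three components, then $G$ is $6$-ac.
\end{prop}

\begin{proof}
Suppose that six marks lie on no arc. By Lemmas~\ref{cubic} and~\ref{basic}(c), they lie on a $K_4$, one on each thread. So there is a tight model $H$ of $K_4$. The ends of the strands have degree $3$ in $H$, and so are not feet. By Lemma~\ref{key}, the feet of any ear lie in one node or are inner vertices of one strand.

Orient each strand and delete its first edge. Then $H$ falls into four components, and no ear joins two of them. Hence deleting these six edges from $G$ leaves at least four components, a contradiction.
\end{proof}

\subsection{Characterizing \texorpdfstring{$7$}{7}-ac and \texorpdfstring{$\omega$}{omega}-ac graphs}

\begin{theorem}\label{thm7}
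For a graph $G$ the following are equivalent: (a) $G$ is $7$-ac, (b) $G$ is $\omega$-ac, and (c) $G$ is homeomorphic to one of the nine graphs.
\end{theorem}

\begin{proof}
By Lemma~\ref{basic}(d), only (a) $\Rightarrow$ (c) needs proof. By Proposition~\ref{nec6}, a counterexample is a subdivision of a simple $3$-regular graph. Take a path $uvw$ in that graph. Mark $uv$ and $vw$, and put five more marks close to $u$, $v$ and $w$ in the five remaining directions. By Lemma~\ref{ends}(a), an arc covering these seven marks has an end in the legs at each of $u$, $v$ and $w$, which is one end too many.
\end{proof}

\begin{thebibliography}{99}

\bibitem{wheel} P. Aboulker, F. Havet and N. Trotignon, \emph{On wheel-free graphs}, arXiv:1309.2113.

\bibitem{AHT} R.E.L. Aldred, D.A. Holton and C. Thomassen, \emph{Cycles through four edges in $3$-connected cubic graphs}, Graphs and Combinatorics \textbf{1} (1985), 7--11.

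\bibitem{Diestel} R. Diestel, \emph{Graph Theory}, 5th edition, Springer, 2016.

\bibitem{dirac} G.A. Dirac, \emph{In abstrakten Graphen vorhandene vollst\"andige 4-Graphen und ihre Unterteilungen}, Math. Nachr. \textbf{22} (1960), 61--85.

\bibitem{EGM} B. Espinoza, P. Gartside and A. Mamatelashvili, \emph{$n$-Arc connected spaces}, Colloquium Mathematicum \textbf{130} (2013), 221--240.

\bibitem{GMP} P. Gartside, A. Mamatelashvili and M. Pitz, \emph{$n$-Arc connected graphs}, Colloquium Mathematicum \textbf{171} (2023), 19--47; arXiv:1801.00179.

\bibitem{GP} P. Gartside and M. Pitz, \emph{$n$-arc and $n$-circle connected graph-like spaces}, arXiv:1807.02094.

\bibitem{KP} P. Knappe and M. Pitz, \emph{Circuits through prescribed edges}, arXiv:1810.09323.

\bibitem{WM} M.E. Watkins and D.M. Mesner, \emph{Cycles and connectivity in graphs}, Canad. J. Math. \textbf{19} (1967), 1319--1328.

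\end{thebibliography}
\end{document}
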